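\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Zp}{\Z_p}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ee}{\mathbf{e}}
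\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cond}{cond}

\title{Additive twists and $p$-adic $L$-functions for $\mathrm{GL}(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be a regular algebraic cuspidal automorphic representation of $\GL_3(\A_\Q)$. We give a short proof of the theorems of Loeffler and Williams on the algebraicity of the critical values of $\Pi$ and on the existence of its $p$-adic $L$-functions. The proof covers every weight, every prime $p$, arbitrary ramification, and both halves of the critical strip.

We show that the additive twists of $L(\Pi,s)$ have bounded denominators, as the modular symbols of an elliptic cusp form do, by applying Stokes' theorem on one fixed modular curve. A second application of Stokes' theorem determines the factor at infinity. The measure is then given by the classical formula of Mazur--Tate--Teitelbaum.
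\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Coates and Perrin-Riou \cite{CPR89,Coa89} and Panchishkin \cite{Pan94} predict that, under an ordinarity condition at $p$, the twisted critical values of an $L$-function are the moments of a $p$-adic measure. For an elliptic cusp form this has a short proof \cite{MTT86}. The additive twists of the $L$-function are periods of a single cohomology class, so their denominators are bounded, and the measure can be written down in terms of them.

For a regular algebraic cuspidal automorphic representation (RACAR) of $\GL_3(\A)$, where $\A=\A_\Q$, the prediction is a theorem of Loeffler and Williams \cite{LW}. Their proof is much longer. It pushes motivic Eisenstein classes into a tower of locally symmetric spaces and proves norm relations for them. It then interpolates branching laws and Eisenstein classes $p$-adically, and evaluates a $\GL_3\times\GL_2$ zeta integral at $p$. Finally it identifies the factor at infinity by comparison with symmetric square $3$-adic $L$-functions.

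In this paper we show that the short proof extends to $\GL_3$. None of the steps just listed is needed, and the prime $p$ enters only at the end, in a manipulation of Dirichlet series.

\subsection{The results}
Let $\Pi$ be a RACAR of $\GL_3(\A)$. After a twist by an integral power of the norm, $\Pi$ is unitary of weight $(a,0,-a)$ with $a\ge0$. Let $E$ be its rationality field, let $\omega_\Pi$ be its central character, viewed as a Dirichlet character, and put $\epsilon=\omega_\Pi(-1)$. The critical values $L(\Pi\times\eta,t)$, for primitive Dirichlet characters $\eta$, are indexed by
\begin{align*}
\Crit^-(\Pi)&=\{(-j,\eta):0\le j\le a,\ \eta(-1)=\epsilon(-1)^j\},\\
\Crit^+(\Pi)&=\{(j+1,\eta):0\le j\le a,\ \eta(-1)=\epsilon(-1)^j\}.
\end{align*}
We write $G(\eta)$ for the Gauss sum, and $e_\infty$, $e_p$ for the modified Euler factors of \cite{Coa89}. These are recalled in \S\ref{sec:prelim}; in particular $e_\infty(-j)=2(2\pi i)^{j-a-1}(a-j)!$. Theorems \ref{thm:A} and \ref{thm:B} are the main results of \cite{LW}.

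\subsubsection*{Algebraicity}
The first is the period conjecture for $\Pi$.

\begin{theoremintro}\label{thm:A}
There are $\Omega_\Pi^\pm\in\C^\times$ such that for every $(t,\eta)\in\Crit^\pm(\Pi)$ the number
\[
e_\infty(t)\,G(\eta^{-1})^{(3\pm1)/2}\,L(\Pi\times\eta,t)/\Omega_\Pi^\pm
\]
lies in $E[\eta]$, and is $\mathrm{Gal}(E[\eta]/E)$-equivariant in $\eta$.
\end{theoremintro}

\subsubsection*{$p$-adic interpolation}
Fix a prime $p$ and an embedding $\overline\Q\hookrightarrow\overline\Q_p$. A \emph{measure} is a bounded distribution with values in a finite extension $L$ of $\Q_p$. Let $P_i\subset\GL_3$ be the standard parabolic with Levi $\GL_i\times\GL_{3-i}$, and write $L^{(q)}$ for an $L$-function with the Euler factors at the primes dividing $q$ removed.

\begin{theoremintro}\label{thm:B}
If $\Pi$ is $P_1$-nearly-ordinary at $p$ there is a measure $L_p^-(\Pi)$ on $\Zp^\times$, and if $\Pi$ is $P_2$-nearly-ordinary there is a measure $L_p^+(\Pi)$, with the following properties. For every $(t,\eta)\in\Crit^\pm(\Pi)$ with $\eta$ of $p$-power conductor,
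\begin{equation}\label{eq:main}
\int_{\Zp^\times}\eta(x)^{-1}x^t\,\dd L_p^\pm(\Pi)(x)
=e_\infty(t)\,e_p(\Pi_p\times\eta_p,t)\,\frac{L^{(p)}(\Pi\times\eta,t)}{\Omega_\Pi^\pm},
\end{equation}
and $L_p^\pm(\Pi)$ vanishes on all characters of sign $\pm\epsilon$.
\end{theoremintro}

Multiplying the periods by a power of $p$ makes the measures $\cO_L$-valued.

\subsubsection*{Additive twists}
We deduce both theorems from a statement with no ordinarity hypothesis. Put $\ee(z)=\exp(2\pi iz)$ and write $L(\Pi,s)=\sum A(n)n^{-s}$. For $r\in\Q$ the series
\[
D(r,s)=\sum_{n\ge1}A(n)\,\ee(nr)\,n^{-s}
\]
continues to an entire function (Lemma \ref{lem:additive}). Let $\lambda_r=\lambda_r^\Pi$ be the linear form on the polynomials $\C[z]_{\le a}$ of degree at most $a$ given by
\begin{equation}\label{eq:lambda}
\lambda_r\big((z+r)^{a-j}\big)=e_\infty(-j)\,D(r,-j)\qquad(0\le j\le a).
\end{equation}
It is the analogue of the modular symbol $P\mapsto\int_r^{i\infty}f(z)P(-z)\,\dd z$ of a cusp form $f$ of weight $a+2$.

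\begin{theoremintro}\label{thm:C}
There are $\Omega^-_\Pi\in\C^\times$ such that, for $r\in\Q$ and $P\in\Z[z]_{\le a}$:
\begin{enumerate}
\item[(i)] $\rho\big(\lambda^\Pi_r(P)/\Omega^-_\Pi\big)=\lambda_r^{\rho\Pi}(P)/\Omega^-_{\rho\Pi}$ for all $\rho\in\Aut(\C)$; in particular $\lambda_r(P)/\Omega_\Pi^-\in E$;
\item[(ii)] for each prime $p$, the numbers $\lambda_r(P)/\Omega_\Pi^-$ with $r\in\Z[1/p]$ have a common denominator, independent of $r$ and $P$.
\end{enumerate}
\end{theoremintro}

\subsection{Bounding the denominators}
The newform of $\Pi$ gives a closed $2$-form on the symmetric space of $\GL_3$, which we write as $\R^2\times\cH\times\R_{>0}$ with $\cH$ the upper half-plane. For each $w\in\Z^2$ we restrict one component of this form to the slice over $-rw\in\R^2$, and multiply it by $\frac1{2\pi i}\log(w_1-\tau w_2)$. We then sum over $w$, inserting a quadratic character $\chi$ of auxiliary prime conductor $c$ so that the sum can be defined by summation by parts.

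The resulting $2$-form $\Psi$ on $\cH\times\R_{>0}$ is invariant under $\Gamma^0(c)$, except for the jumps of the logarithm, which are integers. By Stokes' theorem, the integral of $\dd\Psi$ over the quotient is therefore a combination of modular symbols of $\Pi$ whose coefficients have bounded denominators away from $c$. The same integral unfolds to a constant times $\lambda_{cr}(z^a)$. This number involves all $a+1$ critical integers at once, which is why the congruences between them need no separate argument.

\subsection{The factor at $\infty$}
Unfolding produces one archimedean integral $\kappa_j$ for each $0\le j\le a$, and we need their ratios. We do not evaluate them. Cartan's formula and one integration by parts give $\kappa_j=2\pi i\,\kappa_{j-1}$, which is exactly the relation that $e_\infty$ predicts.

\subsection{Relation to previous literature}
Pairing a cuspidal class on $\GL_3$ with an Eisenstein class on $\GL_2$ is Mahnkopf's method \cite{Mah98,Mah00}. The insight that smoothed, integral Eisenstein classes turn it into a bounded measure belongs to Loeffler and Williams. We use both ideas, but no result of those papers. The later papers \cite{BGW} on exceptional zeros and \cite{DR} on small slope refinements build on the construction of \cite{LW}; the second takes over its zeta integrals and its factor at infinity.

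Section \ref{sec:eis} is an elementary treatment of a known object, the integral Eisenstein cocycle of $\GL_2$ (see \cite{DD06,CDG15}). Treating all weights together by means of polynomials on a lattice is the principle behind the polylogarithm \cite{BKL18}, and smoothing by roots of unity goes back to Cassou-Nogu\`es \cite{CN79}. Modular symbols for $\GL_n$ are those of Ash--Rudolph \cite{AR79}, and \S\ref{sec:measure} follows \cite{MTT86}. Archimedean period relations of the kind proved in \S\ref{sec:infinity} are also known by longer routes: through explicit Whittaker functions \cite{HIM,HN}, and for $\GL_n\times\GL_{n-1}$ through translation functors \cite{LLS24}.

We quote the standard theory of automorphic $L$-functions and cuspidal cohomology, the new-vector theorem (Theorem \ref{thm:new}), and two archimedean results (Theorems \ref{thm:jacquet} and \ref{thm:KS}). The last of these is the non-vanishing theorem of Kasten--Schmidt. It is an input to \cite{LW} for every $j$, and we need it only for $j=0$.

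\subsection{Possible generalisations}
Theorem \ref{thm:C} applies equally to refinements of small positive slope (Remark \ref{rem:slope}). An extension to $\GL_n$ would need a substitute for the logarithm in \S\ref{sec:eis}, and we do not pursue this.

\section{Preliminaries: automorphic representations}\label{sec:prelim}

\subsection{Characters and conjugates}
Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=\ee(-x)$. Dirichlet characters are primitive, and are identified with Hecke characters so that $\eta_\ell(\ell)=\eta(\ell)$ at unramified primes. If $\eta$ has conductor $q$, then
\[
G(\eta)=\sum_{b\bmod q}\eta(b)\,\ee(b/q)=\prod_{\ell<\infty}\varepsilon(\eta_\ell,\psi_\ell,0).
\]
For $\rho\in\Aut(\C)$, the $\rho$-conjugate of the finite part of $\Pi$ is the finite part of a RACAR $\rho\Pi$ with the same weight, conductor and sign $\epsilon$. The stabiliser of $\Pi$ has fixed field $E$. This is a number field containing the $A(n)$ \cite[\S\S3--4]{Clo90}. We call a quantity $x(\Pi,\eta)$ \emph{equivariant} if $\rho(x(\Pi,\eta))=x(\rho\Pi,\rho\eta)$ for all $\rho$, and similarly when there are several characters. For example, $G(\eta)G(\eta')/G(\eta\eta')$ is equivariant.

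\subsection{The $L$-function of $\Pi$}
Our reference for the analytic theory is \cite{Cog04}. Global $L$-functions omit their gamma factors. Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, and let $\cD_k$ be the unitary discrete series of $\GL_2(\R)$ of lowest weight $k$. Then $\Pi_\infty\times\eta_\infty$ is induced from $\cD_{2a+3}\times\mathrm{sgn}^\delta$, where $\delta\in\{0,1\}$ and $(-1)^\delta=-\epsilon\eta(-1)$. Its $L$-factor is $L_\infty(s)=\Gamma_\R(s+\delta)\Gamma_\C(s+a+1)$. The function $L_\infty(s)L(\Pi\times\eta,s)$ is entire, and
\begin{equation}\label{eq:FE}
\begin{gathered}
L(\Pi\times\eta,s)=\gamma_\infty(s)\,\varepsilon_{\mathrm f}(\Pi\times\eta,s)\,L(\Pi^\vee\times\eta^{-1},1-s),\\
\gamma_\infty(s)=(-i)^{2a+3+\delta}L_\infty(1-s)/L_\infty(s),
\end{gathered}
\end{equation}
where $\varepsilon_{\mathrm f}$ is the product of the finite $\varepsilon$-factors for $\psi$. We have $L(\Pi\times\eta,s)\neq0$ for $\Re s\ge1$ \cite{JS76}, so by \eqref{eq:FE} no critical value vanishes. The modified factors at infinity are
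\[
e_\infty(-j)=i^{j-a-1}\Gamma_\C(a+1-j),\qquad
e_\infty(j+1)=i^{a+2+j+\delta}\,\Gamma_\C(a+2+j)\frac{\Gamma_\R(j+1+\delta)}{\Gamma_\R(\delta-j)},
\]
where $\delta\equiv j+1\pmod 2$. These formulae give
\begin{equation}\label{eq:einfty}
e_\infty(j+1)\,\gamma_\infty(j+1)=e_\infty(-j).
\end{equation}

\begin{lemma}\label{lem:additive}
For $r\in\Q$ the function $D(r,s)$ is entire, and $D(-r,-j)=\epsilon(-1)^jD(r,-j)$ for $0\le j\le a$.
\end{lemma}

\begin{proof}
The function $n\mapsto\ee(nr)\pm\ee(-nr)$ is periodic of parity $\pm$. By character expansion and M\"obius inversion, it is a linear combination of functions $n\mapsto\eta(n/d)$, supported on $d\Z$, with $\eta$ primitive and $\eta(-1)=\pm1$. Each Euler factor of $\Pi$ is the reciprocal of a polynomial, so $\sum_nA(dn)\eta(n)n^{-s}$ is a Dirichlet polynomial times $L(\Pi\times\eta,s)$. It is therefore entire. If $\eta(-1)\ne\epsilon(-1)^j$, it vanishes at $s=-j$, because $\Gamma_\R(s+\delta)$ has a pole there.
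\end{proof}

\subsection{New-vectors}
We embed $\GL_2$ in $\GL_3$ by $g\mapsto\diag(g,1)$, and let $U\subset\GL_2$ be the upper unipotent subgroup. Whittaker models of $\GL_3$ are taken for $\psi$, and those of $\GL_2$ for $\psi^{-1}$. At any place $v$, the Rankin--Selberg integral is
\[
Z(W,W',s)=\int_{U(\Q_v)\backslash\GL_2(\Q_v)}W(g)W'(g)\,|\det g|^{s-1/2}\,\dd g.
\]
Let $N_\Pi$ be the conductor of $\Pi$, and let $K_1\subset\GL_3(\widehat\Z)$ consist of the matrices with last row $(0,0,1)$ modulo $N_\Pi$.

\begin{theorem}[\cite{JPSS81,Mat13}]\label{thm:new}
The $K_1$-invariant Whittaker functions of the finite part of $\Pi$ form a line. It is spanned by $W^{\mathrm{new}}=\prod_\ell W_\ell$, where $Z(W_\ell,W',s)=L(\Pi_\ell\times\pi',s)$ whenever $W'$ is the normalised spherical Whittaker function of an unramified generic representation $\pi'$ of $\GL_2(\Q_\ell)$.
\end{theorem}

For $m,n\ge1$ put $A(m,n)=mn\,W^{\mathrm{new}}(\diag(mn,n,1))$. Inserting the usual formula for $W'$ in terms of its Satake parameters, the theorem says that
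\[
\sum_{i,k,h\ge0}A(\ell^{i+k},\ell^h)\,x_1^{i+h}x_2^{k+h}=\Big(\sum_iA(\ell^i)x_1^i\Big)\Big(\sum_kA(\ell^k)x_2^k\Big).
\]
Comparing coefficients and multiplying over $\ell$, we get for all $M,M'\ge1$
\begin{equation}\label{eq:hecke}
\sum_{n\mid(M,M')}A(MM'/n^2,n)=A(M)A(M').
\end{equation}

\subsection{Refinements and the factor at $p$}
A \emph{$P_i$-refinement} is an irreducible subrepresentation $\sigma_p\times\sigma_p'$ of the normalised Jacquet module of $\Pi_p$ along $P_i$. We say $\Pi$ is \emph{$P_i$-nearly-ordinary} if it has one for which the central character of $\sigma_p$ takes a value of valuation $-a-1$ at $p$. For this refinement, with $i=1$ on $\Crit^-$ and $i=2$ on $\Crit^+$, put
\[
e_p(\Pi_p\times\eta_p,s)=\gamma(\sigma_p\times\eta_p,\psi_p^{\pm1},s)^{-1}\qquad\text{on }\Crit^\pm.
\]
If $i=1$ and $\sigma_p$ is unramified, with $\sigma_p(p)=\alpha$, this reads\footnote{Inverting the additive character multiplies $e_p$ by a constant sign on $\Crit^+$, and by $\sigma_p\eta_p(-1)$ on $\Crit^-$. Our choice is the one that gives \eqref{eq:ep}, which is the explicit formula used in \cite{LW}.}
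\begin{equation}\label{eq:ep}
e_p(\Pi_p\times\eta_p,-j)=
\begin{cases}
G(\eta^{-1})\,(p^{j+1}\alpha)^{-n}&\text{if }\cond(\eta)=p^n>1,\\
(1-p^{-j-1}\alpha^{-1})/(1-p^j\alpha)&\text{if }\eta=1.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:root}
In this case $L(\Pi_p,s)^{-1}=(1-\alpha p^{-s})\,Q(p^{-s})$ for a polynomial $Q$ over $\overline\Q$.
\end{lemma}

\begin{proof}
The generic representation $\Pi_p$ is induced from essentially square-integrable representations, and its $L$-factor is the product of theirs \cite{JPSS83}. By the geometric lemma \cite[2.12]{BZ77}, one of them, say $\pi$ on $\GL_k$, has $\sigma_p$ as the first factor of its Jacquet module of type $(1,k-1)$. That module is zero unless $\pi$ is a twist $\mathrm{St}_k\otimes\theta$ of the Steinberg representation. Then $\sigma_p=\theta|\cdot|^{(k-1)/2}$ and $L(\pi,s)=L(\sigma_p,s)$.
\end{proof}

\section{Symmetric spaces and modular symbols}

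\subsection{Differential forms}
Let $X=\GL_3(\R)^+/\SO(3)\R_{>0}$, with base point $o$. Let $V$ be the irreducible algebraic representation of $\GL_3$ over $\Q$ of highest weight $(a,0,-a)$; it is self-dual. The group $\GL_3(\R)^+$ acts on the right on $V_\C$-valued forms on $X$ by $\xi|g=g^{-1}\cdot g^*\xi$.

The space $H^2(\mathfrak{gl}_3,\SO(3)\R_{>0};\Pi_\infty\otimes V_\C)$ is a line \cite[Lem.~3.14]{Clo90}. Fix a cocycle $\zeta\colon\bigwedge^2T_oX\to\Pi_\infty\otimes V_\C$ spanning it. Each realisation of $\Pi_\infty$ in functions on $\GL_3(\R)^+$ gives a closed $V_\C$-valued $2$-form on $X$, namely
\begin{equation}\label{eq:form}
(g_*x_1,g_*x_2)\longmapsto g\cdot\big(\zeta(x_1,x_2)(g)\big)\qquad(x_1,x_2\in T_oX).
\end{equation}
Translating the functions on the left by $g$ applies $|g$ to the form.

Let $\phi=\phi_\Pi$ be the form given by the cusp forms in $\Pi$ with finite Whittaker function $W^{\mathrm{new}}$. It is invariant under $\Gamma_1=\SL_3(\Z)\cap K_1$. For integers $m\ne0$ and $n\ge1$, let $\phi_{m,n}$ be the form given by the functions $g\mapsto W(\diag(mn,n,1)g)$, where $W$ runs over the Whittaker model of $\Pi_\infty$. Put $\phi_W=\phi_{1,1}$, so that $\phi_{m,n}=\phi_W|\diag(mn,n,1)$ when $m>0$. The Whittaker expansion of a cusp form is a sum over $U(\Q)\backslash\GL_2(\Q)$, converging absolutely and locally uniformly. Here it reads
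\begin{equation}\label{eq:whittaker}
\phi=\sum_{\gamma\in U(\Z)\backslash\SL_2(\Z)}\ \sum_{m\ne0,\,n\ge1}\frac{A(|m|,n)}{|m|n}\,\phi_{m,n}|\gamma.
\end{equation}

\subsection{Modular symbols}
Let $F\subset X$ be the orbit of $o$ under the positive diagonal matrices, with a fixed orientation. For $g\in\SL_3(\Q)$ put $\phi\{g\}=\int_{gF}\phi\in V_\C$.

\begin{lemma}\label{lem:symbols}
The vectors $\phi\{g\}$ lie in a finitely generated subgroup of $V_\C$. For each $\rho\in\Aut(\C)$ there is $C_\rho\in\C^\times$ with $\rho(\phi_\Pi\{g\})=C_\rho\,\phi_{\rho\Pi}\{g\}$ for all $g$.
\end{lemma}

\begin{proof}
The form $\phi$ is rapidly decreasing. It therefore differs from a compactly supported form by the differential of a rapidly decreasing one \cite[\S5]{Bor81}. So it has a class in $H^2_{\mathrm c}(\Gamma_1\backslash X,V_\C)$, and $\phi\{g\}$ is the value of this class on the properly immersed surface $gF$. Pass to a torsion-free subgroup of finite index and choose a stable lattice $V_\Z$. The class is then a finite $\C$-linear combination of classes with coefficients in $V_\Z$, and these take values in $V_\Z$ on every $gF$. This proves the first claim.

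By multiplicity one and Theorem \ref{thm:new}, the class spans the Hecke eigenspace of $\Pi$. This eigenspace is carried by $\rho$ to that of $\rho\Pi$ (\cite[\S3.5]{Clo90}; see also \cite[\S3]{Mah05}), which proves the second claim.
\end{proof}

\subsection{The affine subgroup}
Vectors in $\R^2$ are columns. For $v\in\R^2$ put $u(v)=\left(\begin{smallmatrix}1_2&v\\0&1\end{smallmatrix}\right)$. Then $\Gamma_1$ contains $\SL_2(\Z)$ and $u(\Z^2)$, and
\begin{equation}\label{eq:characters}
\phi_{m,n}|u(v)=\ee(-nv_2)\,\phi_{m,n},\qquad
\phi_{m,n}|\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)=\ee(-mx)\,\phi_{m,n}.
\end{equation}
Let $Y=\GL_2(\R)^+/\SO(2)=\cH\times\R_{>0}$, with coordinates $\tau=g\cdot i$ and $\nu=\det g$. The map $(v,g)\mapsto u(v)g\,o$ identifies $\R^2\times Y$ with $X$. Let $\iota_v\colon Y\to X$ be the slice over $v$, and put $\iota=\iota_0$.

The restriction of $V$ to $\GL_2$ contains the trivial representation, since $(0,0)$ interlaces $(a,0,-a)$. Fix a non-zero $\GL_2$-invariant linear form $\pr\colon V\to\Q$. For any $V_\C$-valued form $\xi$ and $\gamma\in\GL_2(\R)^+$, the definitions give
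\begin{equation}\label{eq:slices}
\iota_v^*\xi=u(v)\cdot\iota^*(\xi|u(v)),\qquad \iota_v^*\pr(\xi|\gamma)=\gamma^*\iota_{\gamma v}^*\pr(\xi).
\end{equation}
Write $u(v)=\exp(v_1N_1+v_2N_2)$ on $V$, and put $N(\tau)=\tau N_1+N_2$. The weights of $\diag(z,z,1)$ on $V$ lie in $[-a,a]$. The operators $N_1,N_2$ raise them by one, and $\pr$ factors through weight zero. Hence $\pr\circ\, u(v)$ is a polynomial in $v$ of degree at most $a$.

We use the two standard estimates of Rankin--Selberg theory.
\begin{enumerate}
\item[(E1)] For $g\in\SL_3(\Q)$, the coefficients of $\iota^*(\phi|g)$ decay faster than any power of $\Im\tau+\nu+\nu^{-1}$ when $\tau$ lies in a Siegel set.
\item[(E2)] A Whittaker function $W(\diag(y_1y_2,y_2,1))$ of $\Pi_\infty$ is bounded by a polynomial in $|y_1|^{-1},|y_2|^{-1}$ times a rapidly decreasing function of $(y_1,y_2)$. The $A(m,n)$ grow at most polynomially.
\end{enumerate}

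\section{Eisenstein series for $\GL_2$}\label{sec:eis}

Call a prime $c\ge5$ \emph{auxiliary} if $c\nmid N_\Pi$ and $c\equiv\epsilon\pmod 4$. Fix such a prime and an integer $q\ge1$ prime to it. Let $\chi$ be the quadratic character modulo $c$, so that $\chi(-1)=\epsilon$. Put
\[
\Gamma=\{\gamma\in\SL_2(\Z):c\mid\gamma_{12}\},\qquad\chi(\gamma)=\chi(\gamma_{11})=\chi(\gamma_{22}).
\]

\subsection{Summation by parts}
Let $\cQ$ be the space of functions on $\Z^2$ spanned by the products $\ee(bw_1/c)\,g(w)$, where $0<b<c$ and $g$ is a polynomial of degree at most $a$ on each coset of $q\Z^2$. It is finite-dimensional, and is stable under translations and under $\Gamma$.

For $v\in q\Z^2$ with $c\nmid v_1$, let $T_vf(w)=f(w+v)$ and $\Delta_v=1-T_v$. The operator $(T_v-\ee(bv_1/c))^{a+1}$ kills $\ee(bw_1/c)g(w)$. So $(1+T_v+\dots+T_v^{c-1})^{a+1}$ kills $\cQ$. This polynomial in $T_v$ is congruent to $c^{a+1}$ modulo $1-T_v$, and therefore
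\begin{equation}\label{eq:inverse}
\Delta_v\text{ is invertible on }\cQ,\text{ with inverse in }\Z[1/c][T_v].
\end{equation}
If $\Delta$ is a product of operators $\Delta_v$, possibly empty, let $\Delta^*$ be the product of the corresponding $\Delta_{-v}$.

\begin{definition}
A function $h\colon\Z^2\to\C$ is \emph{tame} if $\sum_w(1+|w|)^a|\Delta h(w)|<\infty$ for some such product $\Delta$. For $f\in\cQ$ we then put
\[
\langle f,h\rangle=\sum_{w\in\Z^2}\big((\Delta^*)^{-1}f\big)(w)\cdot\Delta h(w).
\]
\end{definition}

Shifting the variable shows that the sum is unchanged if $\Delta$ is multiplied by a further $\Delta_v$. The $\Delta_v$ commute, so the sum does not depend on $\Delta$. Thus tame functions form a vector space, and the pairing is bilinear. Since $\Gamma$ permutes the allowed vectors $v$, it preserves tameness, and $\langle f\circ\gamma,h\circ\gamma\rangle=\langle f,h\rangle$. Three cases will be needed.
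\begin{enumerate}
\item[(a)] If $h$ has finite support, then $\langle f,h\rangle=\sum f(w)h(w)$.
\item[(b)] If $h$ is constant, then $\langle f,h\rangle=0$, as $\Delta_vh=0$.
\item[(c)] If $h$ is tame and $\Z$-valued, then $\Delta h$ has finite support. By \eqref{eq:inverse}, $\langle-,h\rangle$ is then a finite $\Z[1/c]$-linear combination of evaluations $f\mapsto f(w)$.
\end{enumerate}

\subsection{The series and its periods}
For $\tau\in\cH$ put
\[
h_\tau(w)=\tfrac1{2\pi i}\log(w_1-\tau w_2)\quad(w\ne0),\qquad h_\tau(0)=0,
\]
with argument in $(-\pi,\pi]$. This is smooth along horizontal segments that avoid the origin. Taking $\Delta=\Delta_{(q,0)}^{a+3}$ and bounding differences by derivatives, we get $\Delta h_\tau(w)=O((1+|w|)^{-a-3})$. The implied constant is at most polynomial in $|\tau|+1/\Im\tau$. So $h_\tau$ is tame, and
\[
\Lambda(f,\tau)=\langle f,h_\tau\rangle,\qquad \cE(f,\tau)=\partial_\tau\Lambda(f,\tau)
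\]
are holomorphic in $\tau$ and bounded by a polynomial in $|\tau|+1/\Im\tau$. In particular they have moderate growth at every cusp.

\begin{proposition}\label{prop:periods}
For each $\gamma\in\Gamma$ there is a finite $\Z[1/c]$-linear combination $S_\gamma$ of evaluations such that, for all $f\in\cQ$ with $f(0)=0$,
\[
\Lambda(f,\gamma\tau)=\Lambda(f\circ\gamma,\tau)+S_\gamma(f\circ\gamma).
\]
\end{proposition}

\begin{proof}
We have $(\gamma w)_1-(\gamma\tau)(\gamma w)_2=(w_1-\tau w_2)/(\gamma_{21}\tau+\gamma_{22})$. So $h_{\gamma\tau}\circ\gamma-h_\tau$ is the sum of a constant, a function supported at $0$, and a $\Z$-valued function $k_\tau$. The last is tame because the other terms are. By (a) and (b),
\[
\Lambda(f,\gamma\tau)-\Lambda(f\circ\gamma,\tau)=\langle f\circ\gamma,k_\tau\rangle.
\]
For fixed $f$ the left side is continuous in $\tau$, and by (c) the right side takes only countably many values. Both are therefore constant, and we may take $S_\gamma=\langle-,k_i\rangle$.
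\end{proof}

\subsection{The Fourier expansion}

\begin{proposition}\label{prop:fourier}
Let $f(w)=\chi(w_1)\theta(w_2)P(w)$, where $\theta$ has period $q$ and $P$ is a polynomial of degree at most $a$. Then
\[
\cE(f,\tau)=-\frac1{G(\chi)}\sum_{k,l\in\Z,\ kl>0}|k|\,\chi(l)\,\theta(k)\,P(k\tau,k)\,\ee(kl\tau/c).
\]
\end{proposition}

\begin{proof}
With $\Delta=\Delta_{(q,0)}^{a+3}$ we may differentiate termwise and sum row by row. On the row $w=(x,k)$ with $k\neq0$ we have $\partial_\tau h_\tau=\frac{k}{2\pi i}\cdot\frac1{k\tau-x}$, and the row $k=0$ contributes nothing. For $z\notin\R$ and $0<y<1$ with $qy\notin\Z$, a classical partial fraction expansion gives
\[
\sum_{x\in\Z}\frac{\ee(xy)}{(1-\ee(-qy))^{a+3}}\cdot\Delta\Big(\frac1{z-x}\Big)
=\sum_{x\in\Z}\frac{\ee(xy)}{z-x}=\frac{2\pi i\,\ee(zy)}{\ee(z)-1}.
\]
Since $\Delta(\frac1{z-x})=O(|x|^{-a-4})$, we may apply $P(\frac1{2\pi i}\partial_y,k)$ termwise on the left. At $y=b/c$ this turns the first factor of the summand into $(\Delta^*)^{-1}\big(\ee(bx/c)P(x,k)\big)$, and it multiplies the right side by $P(z,k)$. Now $G(\chi)\chi(x)=\sum_{0<b<c}\chi(b)\ee(bx/c)$, so row $k$ contributes
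\[
\frac{k\,\theta(k)P(k\tau,k)}{G(\chi)}\sum_{0<b<c}\chi(b)\,\frac{\ee(bk\tau/c)}{\ee(k\tau)-1}.
\]
Expanding the denominator as a geometric series in $\ee(|k|\tau)$ gives the formula.
\end{proof}

\section{The global Rankin--Selberg integral}\label{sec:global}

\subsection{Definition of the integral}
Let $\Z_{(c)}$ be the ring of rationals with denominator prime to $c$. Fix $r\in\Z_{(c)}$, and take $q$ to be its denominator. Let $\xi$ be a closed $V_\C$-valued $2$-form on $X$ invariant under $u(\Z^2)$. For $w\in\Z^2$ put
\[
\Phi(\xi)(w)=\chi(w_1)\,\iota_{-rw}^*\pr(\xi)
=\chi(w_1)\pr\Big(u(-rw)\cdot\iota^*\big(\xi|u(-rw)\big)\Big).
\]
The form $\xi|u(-rw)$ depends only on $w$ modulo $q$, and $\pr\circ\,u(-rw)$ has degree at most $a$ in $w$. So $\Phi(\xi)$ is a closed $2$-form on $Y$ with values in $\{f\in\cQ:f(0)=0\}$. We may therefore define the scalar $2$-form
\[
\Psi(\xi)=\Lambda(\Phi(\xi),\tau),\qquad\text{which has}\qquad \dd\Psi(\xi)=\dd\tau\wedge\cE(\Phi(\xi),\tau).
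\]
For $\gamma\in\Gamma$, \eqref{eq:slices} gives $\Phi(\xi|\gamma)(w)=\chi(\gamma)\,\gamma^*\Phi(\xi)(\gamma w)$. Hence by Proposition \ref{prop:periods}
\begin{equation}\label{eq:transform}
\gamma^*\Psi(\xi)=\chi(\gamma)\big(\Psi(\xi|\gamma)+S_\gamma\Phi(\xi|\gamma)\big),\qquad
\gamma^*\dd\Psi(\xi)=\chi(\gamma)\,\dd\Psi(\xi|\gamma).
\end{equation}
We apply this to the twist
\[
\phi_\chi=\sum_{0<b<c}\chi(b)\,\phi|u(v_b),\qquad v_b=(0,b/c).
\]
For $\gamma\in\Gamma$ we have $\gamma^{-1}v_b\equiv\gamma_{11}v_b\pmod{\Z^2}$, so $\phi_\chi|\gamma=\chi(\gamma)\phi_\chi$. Thus $\dd\Psi(\phi_\chi)$ is a $\Gamma$-invariant form of top degree on $Y$.

\begin{definition}
We put $\displaystyle I(r,s)=\int_{\Gamma\backslash Y}\nu^s\,\dd\Psi(\phi_\chi)$.
\end{definition}

By (E1) and the moderate growth of $\cE$, this is an entire function of $s$.

\subsection{Integrality}
Let $\Gamma(c)$ be the principal congruence subgroup, and put $d_c=[\Gamma:\pm\Gamma(c)]$.

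\begin{proposition}\label{prop:integral}
The number $d_c\,I(r,0)$ is a finite $\Z[1/c]$-linear combination of the numbers
\[
\pr\big(u(-v_b)\,\phi\{g\}\big),\qquad 0<b<c,\quad g\in\SL_3(\Q).
\]
The coefficients depend only on $a$, $c$ and $r$.
\end{proposition}

\begin{proof}
Tile $\cH$ by the $\SL_2(\Z)$-translates of the ideal triangle with vertices $0,1,\infty$. The group $\Gamma(c)$ acts freely on $\cH$, so a finite union of tiles is a fundamental domain for it. Its oriented boundary is a finite sum $\sum_{\mathfrak s}(\gamma_{\mathfrak s}\mathfrak s-\mathfrak s)$, where $\gamma_{\mathfrak s}\in\Gamma(c)$ and each side $\mathfrak s$ is an $\SL_2(\Z)$-translate of $i\R_{>0}$. Apply Stokes' theorem to the product of this domain with $\R_{>0}$. By (E1) and the moderate growth of $\Lambda$, there is no contribution from infinity. Using \eqref{eq:transform}, we get
\[
d_c\,I(r,0)=\sum_{\mathfrak s}\int_{\mathfrak s\times\R_{>0}}\big(\gamma_{\mathfrak s}^*\Psi(\phi_\chi)-\Psi(\phi_\chi)\big)
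=\sum_{\mathfrak s}S_{\gamma_{\mathfrak s}}\Big(\int_{\mathfrak s\times\R_{>0}}\Phi(\phi_\chi)\Big).
\]
If $\mathfrak s=\gamma(i\R_{>0})$, then the value at $w$ of the last integral is, up to a sign of orientation,
\[
\chi(w_1)\sum_{0<b<c}\chi(b)\pr\big(u(-v_b)\,\phi\{u(v_b-rw)\gamma\}\big).
\]
Each $S_{\gamma_{\mathfrak s}}$ is a $\Z[1/c]$-linear combination of evaluations, so the result follows.
\end{proof}

\subsection{Unfolding}
By \eqref{eq:characters} and the invariance of $\pr$, the translation $\tau\mapsto\tau+x$ multiplies the form $\pr(N(\tau)^j\iota^*\phi_{m,n})$ by $\ee(-mx)$. For $0\le j\le a$ we may therefore define
\begin{equation}\label{eq:kappa}
\kappa_j(s)=\int_{U(\Z)\backslash Y}\nu^s\,\ee(\tau)\,\dd\tau\wedge\pr\big(N(\tau)^j\iota^*\phi_W\big).
\end{equation}
By (E2), this converges for $\Re s\gg0$.

\begin{proposition}\label{prop:unfold}
For $\Re s\gg0$ we have
\[
I(r,s)=-2\epsilon c^2L(\Pi\times\chi,1+s)\sum_{j=0}^a\frac{(-cr)^j}{j!}\,\kappa_j(s)\Big(D(cr,s-j)+\epsilon(-1)^jD(-cr,s-j)\Big).
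\]
\end{proposition}

\begin{proof}
By (E2) and the bound on $\cE$, all sums and integrals below converge absolutely for $\Re s\gg0$. Twisting multiplies the term $\phi_{m,n}|\gamma$ of \eqref{eq:whittaker} by
\[
\sum_b\chi(b)\,\ee(-n\gamma_{22}b/c)=\epsilon\,G(\chi)\chi(n\gamma_{22}).
\]
The cosets $U(\Z)\gamma$ with $c\nmid\gamma_{22}$ correspond bijectively to $U(c\Z)\backslash\Gamma$. By \eqref{eq:transform}, and since $-1\in\Gamma$ acts trivially on $Y$, the integral unfolds to
\[
I(r,s)=2\epsilon\,G(\chi)\sum_{m\ne0,\,n\ge1}\chi(n)\frac{A(|m|,n)}{|m|n}\int_{U(c\Z)\backslash Y}\nu^s\,\dd\Psi(\phi_{m,n}).
\]
We have $\Phi(\phi_{m,n})(w)=\chi(w_1)\,\ee(nrw_2)\pr(u(-rw)\,\iota^*\phi_{m,n})$. So Proposition \ref{prop:fourier} gives
\[
\dd\Psi(\phi_{m,n})=\frac{-1}{G(\chi)}\sum_{kl>0}|k|\chi(l)\,\ee(nkr)\sum_{j=0}^a\frac{(-kr)^j}{j!}\,\ee(kl\tau/c)\,\dd\tau\wedge\pr\big(N(\tau)^j\iota^*\phi_{m,n}\big).
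\]
Integration over $\Re\tau$ kills all terms except those with $kl=cm$; in particular $m>0$. The matrix $\diag(mn,n)$ acts on $Y$ by $(\tau,\nu)\mapsto(m\tau,mn^2\nu)$, and conjugates $N(\tau)$ to $nN(m\tau)$. Changing variables by it gives
\[
\int_{U(c\Z)\backslash Y}\nu^s\,\ee(m\tau)\,\dd\tau\wedge\pr\big(N(\tau)^j\iota^*\phi_{m,n}\big)=c\,n^j(mn^2)^{-s}\kappa_j(s).
\]
Only terms with $c\nmid l$ occur, so $(k,l)=\pm(ck',l')$ with $k',l'\ge1$ and $m=k'l'$. Put $M=nk'$ and $M'=nl'$. The coefficient of $-2\epsilon c^2\kappa_j(s)(-cr)^j/j!$ in $I(r,s)$ is then
\[
\sum_{M,M'\ge1}\frac{\chi(M')}{M'^{\,1+s}}\cdot\frac{\ee(Mcr)+\epsilon(-1)^j\ee(-Mcr)}{M^{s-j}}\sum_{n\mid(M,M')}A(MM'/n^2,n).
\]
We conclude by \eqref{eq:hecke}, noting that $\sum A(M')\chi(M')M'^{-s}=L(\Pi\times\chi,s)$ because $c\nmid N_\Pi$.
\end{proof}

\section{Local zeta integrals at infinity}\label{sec:infinity}

\subsection{Holomorphy and non-vanishing}
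For $g\in\GL_2(\R)^+$ put $J=g_{21}i+g_{22}$ and $W_k(g)=\nu^{k/2}J^{-k}\ee(\tau)$. Extended by zero to $\GL_2(\R)$, this is the Whittaker function of the holomorphic vector of $\cD_k$.

\begin{theorem}[{\cite[Thm.~2.1]{Jac09}}]\label{thm:jacquet}
For every Whittaker function $W$ of $\Pi_\infty$, the quotient $Z(W,W_k,s)/L(\Pi_\infty\times\cD_k,s)$ extends to an entire function.
\end{theorem}

For $0\le j\le a$, tensoring the Weil group parameters gives
\begin{equation}\label{eq:gamma}
L\big(\Pi_\infty\times\cD_{j+2},s+\tfrac{1-j}2\big)=\Gamma_\C(s+1)\,\Gamma_\C(s+a+2)\,\Gamma_\C(s+a+1-j),
\end{equation}
which is finite at $s=0$.

\begin{theorem}[{\cite[Thm.~B]{KS13}, as formulated in \cite[\S1]{Sun17}}]\label{thm:KS}
Restriction to $\mathfrak{gl}_2$, followed by the $\GL_2(\R)$-invariant form $Z(-,-,\frac12)\otimes\pr$, induces a non-zero pairing
\[
H^2(\mathfrak{gl}_3,\SO(3)\R_{>0};\Pi_\infty\otimes V_\C)\times H^1(\mathfrak{gl}_2,\SO(2)\R_{>0};\cD_2)\to H^3(\mathfrak{gl}_2,\SO(2);\C)\cong\C.
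\]
\end{theorem}

\subsection{The ratios}

\begin{proposition}\label{prop:ratio}
For $0\le j\le a$, the function $\kappa_j(s)$ continues meromorphically to $\C$ and is holomorphic at $0$. Moreover $\kappa_j(0)=(2\pi i)^j\kappa_0(0)\ne0$.
\end{proposition}

\begin{proof}
Let $\partial_1,\partial_2$ be the coordinate vector fields of the factor $\R^2$ of $X$. Let $\beta_1,\beta_2$ be the contractions of $\phi_W$ with them, pulled back by $\iota$. The form $\phi_W$ is closed, and $u(v)^*\phi_W=\ee(-v_2)\,u(v)\phi_W$. So Cartan's formula gives
\[
\dd\beta_1=N_1\,\iota^*\phi_W,\qquad \dd\beta_2=(N_2-2\pi i)\,\iota^*\phi_W.
\]
For $1\le j\le a$, consider the $U(\R)$-invariant $2$-form
\[
B_j=\ee(\tau)\,\dd\tau\wedge\pr\big(N(\tau)^{j-1}(\tau\beta_1+\beta_2)\big).
\]
Differentiating a holomorphic function of $\tau$ contributes nothing, as $\dd\tau\wedge\dd\tau=0$. Hence
\[
\dd B_j=-\ee(\tau)\,\dd\tau\wedge\pr\big(N(\tau)^{j-1}(N(\tau)-2\pi i)\,\iota^*\phi_W\big).
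\]
For $\Re s\gg0$, Stokes' theorem and (E2) show that $\dd(\nu^sB_j)$ has integral zero over $U(\Z)\backslash Y$. That is,
\begin{equation}\label{eq:recurrence}
\kappa_j(s)-2\pi i\,\kappa_{j-1}(s)=s\,\kappa_j^\flat(s),\qquad\text{where }\ \kappa_j^\flat(s)=\int_{U(\Z)\backslash Y}\nu^s\,\frac{\dd\nu}\nu\wedge B_j.
\end{equation}

We claim that each of $\kappa_j(s)$ and $\kappa_j^\flat(s)$ has the form $Z(W,W_{j+2},s+\frac{1-j}2)$. To see this, pull the integrand back to $\GL_2(\R)^+$. Since $g\binom i1=J\binom\tau1$, at the point $g\,o$ we have
\[
N(\tau)=J^{-1}\,gN(i)g^{-1},\qquad \tau\partial_1+\partial_2=J^{-1}g_*(i\partial_1+\partial_2).
\]
The forms $\nu^{-1}J^2\dd\tau$ and $\dd\nu/\nu$ are left-invariant, and $\pr$ absorbs the factor $g$ in \eqref{eq:form}. So each integrand is an invariant volume form times
\[
\nu^{s+1}J^{-j-2}\,\ee(\tau)\,W(g)=W(g)\,W_{j+2}(g)\,\nu^{s-j/2},
\]
where $W$ is a fixed linear combination of the Whittaker functions occurring in $\zeta$. This proves the claim.

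By Theorem \ref{thm:jacquet} and \eqref{eq:gamma}, both integrals are meromorphic on $\C$ and holomorphic at $0$. Setting $s=0$ in \eqref{eq:recurrence} gives $\kappa_j(0)=2\pi i\,\kappa_{j-1}(0)$.

Finally, the group $H^1$ in Theorem \ref{thm:KS} is spanned by the class whose Whittaker form is $\ee(\tau)\dd\tau$, together with its image under $\diag(-1,1)$. The pairing is equivariant for this element, and the other two groups are lines. So the pairing of $\zeta$ with the first class is non-zero. Up to the normalisation of Haar measure, its value is $\kappa_0(0)$.
\end{proof}

\section{The $p$-adic $L$-function}

\subsection{Additive twists}
Expanding $z^a=((z+r)-r)^a$ in \eqref{eq:lambda} gives
\[
\lambda_r(z^a)=e_\infty(0)\sum_{j=0}^a\frac{(-2\pi ir)^j}{j!}\,D(r,-j).
\]
Continue Proposition \ref{prop:unfold} to $s=0$, using Proposition \ref{prop:ratio} and Lemma \ref{lem:additive}. For all $r\in\Z_{(c)}$ we obtain
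\begin{equation}\label{eq:key}
I(r,0)=C\cdot\lambda_{cr}(z^a),\qquad C=-4\epsilon c^2\,L(\Pi\times\chi,1)\,\kappa_0(0)/e_\infty(0)\ne0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $c$ be auxiliary and $r\in\Z_{(c)}$. Choose $k\in\Z$ with $r+k\in c\Z_{(c)}$. As $D(r,s)$ has period $1$ in $r$, \eqref{eq:key} gives
\[
C\lambda_r\big((z-k-ch)^a\big)=C\lambda_{r+k+ch}(z^a)=I\big(\tfrac{r+k}c+h,\,0\big)\qquad(0\le h\le a).
\]
By Vandermonde's determinant, these $a+1$ polynomials generate a subgroup of finite index in $\Z[z]_{\le a}$, and the index does not depend on $k$. Proposition \ref{prop:integral} and Lemma \ref{lem:symbols} now give two facts about the function $\lambda^\Pi\colon(r,P)\mapsto\lambda^\Pi_r(P)$ on $\Z_{(c)}\times\Z[z]_{\le a}$.
\begin{enumerate}
\item Its values lie in a finitely generated $\Z[1/c]$-submodule of $\C$.
\item For $\rho\in\Aut(\C)$, the functions $\rho\circ\lambda^\Pi$ and $\lambda^{\rho\Pi}$ differ by a non-zero constant factor.
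\end{enumerate}
Any two rationals lie in a common $\Z_{(c)}$ with $c$ auxiliary, so (2) holds on all of $\Q\times\Z[z]_{\le a}$.

For $\eta$ of conductor $q$ we have $\sum_b\eta^{-1}(b)\ee(nb/q)=G(\eta^{-1})\eta(n)$, and hence
\begin{equation}\label{eq:birch}
\sum_{b\bmod q}\eta^{-1}(b)\,\lambda_{b/q}\big((z+b/q)^{a-j}\big)=e_\infty(-j)\,G(\eta^{-1})\,L^{(q)}(\Pi\times\eta,-j).
\end{equation}
The right side is non-zero if $(-j,\eta)$ is critical and $q$ is prime to $N_\Pi$. So $\lambda^\Pi$ is non-zero at some pair $(r_0,P_0)$. By (2) we may use the same pair for all conjugates of $\Pi$. Put $\Omega_\Pi^-=\lambda^\Pi_{r_0}(P_0)$. Then (2) gives (i).

For (ii), choose two auxiliary primes $c\neq c'$ different from $p$. By (i) and (1), there is an integer $d\ge1$ such that the numbers in question lie in $d^{-1}\cO_E[1/c]\cap d^{-1}\cO_E[1/c']=d^{-1}\cO_E$.
\end{proof}

\begin{remark}
Scale $\zeta$ so that $\kappa_0(0)=e_\infty(0)$, and choose $\Theta_\Pi\in\C^\times$ so that the class of $\phi/\Theta_\Pi$ is defined over $E$. By \eqref{eq:key}, $\Omega_\Pi^-$ is an $E^\times$-multiple of $\Theta_\Pi/L(\Pi\times\chi,1)$. This is the shape of the period in \cite{LW}.
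\end{remark}

\subsection{Algebraicity}\label{sec:algebraicity}
We prove Theorem \ref{thm:A} for $\Crit^-$. Fix $j$, and for critical $(-j,\eta)$ put
\[
R(\Pi,\eta)=e_\infty(-j)\,G(\eta^{-1})\,L(\Pi\times\eta,-j)/\Omega_\Pi^-\ne0.
\]
It suffices to show that $R$ is equivariant. By \eqref{eq:birch} and Theorem \ref{thm:C}(i), this holds at any pair for which $\Pi\times\eta$ and its conjugates have trivial Euler factors at the primes dividing $\cond(\eta)$. In general, choose an even character $\eta'$ that is sufficiently ramified at every prime dividing $N_\Pi\cond(\eta)$. The three pairs on the right of the identity
\[
R(\Pi,\eta)=\frac{R(\Pi\times\eta,1)\,R(\Pi,\eta\eta')}{R(\Pi\times\eta,\eta')}\cdot\frac{G(\eta^{-1})\,G(\eta'^{-1})}{G((\eta\eta')^{-1})}
\]
are then of that kind. The quotient of Gauss sums is equivariant too, so $R(\Pi,\eta)$ is equivariant.\qed

\subsection{Constructing the measure}\label{sec:measure}
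We prove Theorem \ref{thm:B} for $L_p^-$. Let $\sigma_p$ be the nearly-ordinary $P_1$-refinement, and choose $\eta_0$ of $p$-power conductor such that $\sigma_p\eta_{0,p}$ is unramified. The ratio $\Omega^-_{\Pi\times\eta_0}/\Omega_\Pi^-$ is algebraic, by \S\ref{sec:algebraicity} applied to one critical value. If the theorem holds for $\Pi\times\eta_0$, then this ratio times $\eta_0(x)L_p^-(\Pi\times\eta_0)$ is the measure required for $\Pi$. So we may assume that $\sigma_p$ is unramified. Put $\alpha=\sigma_p(p)$, so that $p^{a+1}\alpha$ is a $p$-adic unit.

\subsubsection*{Stabilisation}
Let $Q(T)=\sum_hQ_hT^h$ be the polynomial of Lemma \ref{lem:root}, and write
\[
\sum_{m\geq1}A^*(m)m^{-s}=Q(p^{-s})L(\Pi,s)=\frac{L^{(p)}(\Pi,s)}{1-\alpha p^{-s}}.
\]
Then $A^*(pm)=\alpha A^*(m)$, and $A^*(m)=A(m)$ for $p\nmid m$. Define $D^*$ and $\lambda^*$ as we defined $D$ and $\lambda$, with $A^*$ in place of $A$. Then $D^*(r,s)=\sum_hQ_hp^{-hs}D(p^hr,s)$. Checking on the basis $(z+r)^{a-j}$, we find
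\[
\lambda_r^*(P)=\sum_hQ_h\,\lambda_{p^hr}\big(p^{ha}P(z/p^h)\big).
\]
By Theorem \ref{thm:C}, the numbers $\lambda_r^*(P)/\Omega_\Pi^-$ with $r\in\Z[1/p]$ and $P\in\Z[z]_{\le a}$ therefore lie in a bounded subset of a finite extension of $\Q_p$.

\subsubsection*{The distributions}
For $0\le j\le a$, $b\in\Z$ and $n\ge0$, put
\begin{align}
\mu_{a-j}(b+p^n\Zp)&=(p^{a+1}\alpha)^{-n}\,\lambda^*_{b/p^n}\big((b+p^nz)^{a-j}\big)/\Omega_\Pi^-\label{eq:mu1}\\
&=(p^{j+1}\alpha)^{-n}\,e_\infty(-j)\,D^*(b/p^n,-j)/\Omega_\Pi^-.\label{eq:mu2}
\end{align}
The relation $A^*(pm)=\alpha A^*(m)$ gives $\sum_{h\bmod p}D^*(\frac{r+h}p,s)=\alpha p^{1-s}D^*(r,s)$. So \eqref{eq:mu2} shows that each $\mu_k$ is a distribution on $\Zp$, and \eqref{eq:mu1} shows that it is bounded.

\subsubsection*{The Manin relations}
We have $(b+p^nz)^k\equiv b^k$ modulo $p^n\Z[z]$. So \eqref{eq:mu1} gives
\[
\mu_k(b+p^n\Zp)=b^k\mu_0(b+p^n\Zp)+O(p^n),
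\]
uniformly in $b$ and $n$. Passing to the limit in Riemann sums, we get $\mu_k=x^k\mu_0$.

\begin{definition}
We let $L_p^-(\Pi)$ be the measure $x^{-a}\mu_0$ on $\Zp^\times$.
\end{definition}

\subsubsection*{Interpolation}
The left side of \eqref{eq:main} at $t=-j$ is $\int_{\Zp^\times}\eta^{-1}\dd\mu_{a-j}$. If $\eta$ has conductor $p^n>1$, then by \eqref{eq:mu2} and the computation \eqref{eq:birch} this equals
\[
(p^{j+1}\alpha)^{-n}\,G(\eta^{-1})\,e_\infty(-j)\,L^{(p)}(\Pi\times\eta,-j)/\Omega_\Pi^-.
\]
If $\eta=1$, it equals
\[
\mu_{a-j}(\Zp)-\mu_{a-j}(p\Zp)=\frac{1-p^{-j-1}\alpha^{-1}}{1-p^j\alpha}\,e_\infty(-j)\,\frac{L^{(p)}(\Pi,-j)}{\Omega_\Pi^-}.
\]
Here $p^j\alpha\neq1$, since its valuation is negative. By \eqref{eq:ep}, both formulae agree with \eqref{eq:main}. Finally, Lemma \ref{lem:additive} and \eqref{eq:mu2} show that $x\mapsto-x$ multiplies $\mu_0$ by $\epsilon(-1)^a$. It thus multiplies $L_p^-(\Pi)$ by $\epsilon$, so this measure vanishes on characters of sign $-\epsilon$.\qed

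\begin{remark}\label{rem:slope}
Whatever the valuation of $\alpha$, \eqref{eq:mu1} gives
\[
\sum_{h=0}^k\binom kh(-b)^{k-h}\mu_h(b+p^n\Zp)=p^{nk}(p^{a+1}\alpha)^{-n}\,\lambda^*_{b/p^n}(z^k)/\Omega_\Pi^-.
\]
When $v_p(p^{a+1}\alpha)<a+1$, this is the growth condition in the theorem of Amice--V\'elu and Vi\v{s}ik \cite[\S I.11]{MTT86}. So Theorem \ref{thm:C} also supplies the estimate needed for the tempered distributions constructed in \cite{DR}.
\end{remark}

\section{Duality and functional equations}

As in \cite{Coa89} and \cite{LW}, the right half of the critical strip follows from the left half by the functional equation. Put $\Omega_\Pi^+=G(\omega_\Pi)\,\Omega^-_{\Pi^\vee}$. Let $(t,\eta)\in\Crit^+(\Pi)$, so that $(1-t,\eta^{-1})\in\Crit^-(\Pi^\vee)$.

\subsection{Algebraicity}\label{sec:right}
Let $\pi$ be an irreducible generic representation of $\GL_3(\Q_\ell)$, with central character $\omega_\pi$. The integrals in its $\GL_3\times\GL_1$ local functional equation \cite[Thm.~2.7]{JPSS83} are series in $\ell^{\pm s}$, whose coefficients are finite rational combinations of values of a Whittaker function. Applying $\rho\in\Aut(\C)$ to them gives $\rho(\varepsilon(\pi,\psi_\ell,k))=\varepsilon(\rho\pi,\rho\psi_\ell,k)$ for $k\in\Z$. Moreover $\rho\psi_\ell(x)=\psi_\ell(yx)$ for some unit $y$, and this change of additive character multiplies the $\varepsilon$-factor by the value of the central character at $y$. Both facts hold for $\omega_\pi$ as well. Hence $\varepsilon(\pi,\psi_\ell,k)/\varepsilon(\omega_\pi,\psi_\ell,0)$ is equivariant.

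Now \eqref{eq:FE} and \eqref{eq:einfty} give
\[
e_\infty(t)\,G(\eta^{-1})^2\,\frac{L(\Pi\times\eta,t)}{\Omega_\Pi^+}
=\frac{\varepsilon_{\mathrm f}(\Pi\times\eta,t)}{G(\omega_\Pi\eta^3)}\cdot
\frac{G(\omega_\Pi\eta^3)\,G(\eta^{-1})^2}{G(\omega_\Pi)\,G(\eta)}\cdot R(\Pi^\vee,\eta^{-1}).
\]
All three factors on the right are equivariant. This completes the proof of Theorem \ref{thm:A}.\qed

\subsection{The right-half $p$-adic $L$-function}
Let $\sigma_p\times\sigma_p'$ be a nearly-ordinary $P_2$-refinement of $\Pi_p$. Then $\sigma_p'^{-1}\times\sigma_p^\vee$ is a $P_1$-refinement of $\Pi_p^\vee$. It is nearly ordinary because $\omega_\Pi$ has finite order, so $L_p^-(\Pi^\vee)$ exists. Let $\eta$ have $p$-power conductor. Multiplicativity and duality of $\gamma$-factors give the identity of meromorphic functions
\[
e_p(\Pi_p\times\eta_p,s)\,\gamma(\Pi_p\times\eta_p,\psi_p,s)=\gamma(\sigma_p'\eta_p,\psi_p,s)=e_p(\Pi_p^\vee\times\eta_p^{-1},1-s).
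\]
Let $N'$ be the prime-to-$p$ part of $N_\Pi$, and put $\varepsilon_0=\prod_{\ell\ne p}\varepsilon(\Pi_\ell,\psi_\ell,0)$. This number is algebraic by \S\ref{sec:right}. The $\varepsilon$-factors of $\Pi\times\eta$ at the primes $\ell\ne p$ have product $\varepsilon_0\,\eta(N')N'^{-s}$. So \eqref{eq:FE} and \eqref{eq:einfty} yield
\begin{multline*}
e_\infty(t)\,e_p(\Pi_p\times\eta_p,t)\,L^{(p)}(\Pi\times\eta,t)\\
=\varepsilon_0\,\eta(N')N'^{-t}\cdot e_\infty(1-t)\,e_p(\Pi_p^\vee\times\eta_p^{-1},1-t)\,L^{(p)}(\Pi^\vee\times\eta^{-1},1-t).
\end{multline*}
Define a measure by
\[
\int_{\Zp^\times}f\,\dd L_p^+(\Pi)=\frac{\varepsilon_0}{G(\omega_\Pi)}\int_{\Zp^\times}x\,f\Big(\frac1{N'x}\Big)\,\dd L_p^-(\Pi^\vee)(x).
\]
For $f(x)=\eta(x)^{-1}x^t$, the integrand on the right is $\eta(N')N'^{-t}\,\eta(x)x^{1-t}$. So \eqref{eq:main} for $L_p^-(\Pi^\vee)$ gives \eqref{eq:main} for $L_p^+(\Pi)$. If $f$ has sign $\epsilon$, the integrand has sign $-\epsilon$ and the integral vanishes. This completes the proof of Theorem \ref{thm:B}.\qed

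\end{document}
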